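\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}

\title{When is the set of forms with bounded strength closed in a given number of variables?}
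\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A21, 13A02, 14M10, 14N07}
\keywords{strength; additive decompositions; complete intersections; Pfaffians}

\begin{document}
\begin{abstract}
Over an algebraically closed field of arbitrary characteristic, we determine all triples $(n,d,r)$ for which the forms of degree $d$ in $n$ variables with strength $\leq r$ are a Zariski-closed set. For $d\geq4$, $r\geq2$ and $(d,r)\neq(5,2)$, this happens only when every form has strength $\leq r$. In characteristic different from $2$, we also prove that the quartic of Ballico, Bik, Oneto and Ventura reaches strength $4$ in six variables, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Strength measures how far a polynomial is from being reducible. It goes back to the work of Schmidt \cite{S85} on integer points, and it is the central notion in the proof of Stillman's conjecture by Ananyan and Hochster \cite{AH}. Throughout, $\Bbbk$ is an algebraically closed field and $\calS=\bigoplus_d\calS_d$ is a standard graded polynomial ring over $\Bbbk$, in $n$ variables unless stated otherwise.

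\begin{definition}
The \textbf{strength} of a form $F$ of degree $d\geq2$ is the least $r$ for which
\begin{equation}\label{eq:dec}
F=f_1h_1+\ldots+f_rh_r
\end{equation}
with forms $f_i,h_i$ of positive degree. Its \textbf{slice rank} is the least such $r$ when all $f_i$ have to be linear.
\end{definition}

Bounded slice rank is a closed condition, because Grassmannians are projective. Bik, Draisma and Eggermont \cite[Example 2]{BDE} raised the corresponding problem for strength. In its precise form, it reads as follows.

\begin{question}\label{quest}
For which $(n,d,r)$ is the set of forms in $\calS_d$ with strength $\leq r$ Zariski-closed?
\end{question}

Ballico, Bik, Oneto and Ventura \cite{BBOV} showed that it is not closed for $(d,r)=(4,3)$ and $n\gg0$. In characteristic $0$, Baily and Danelon \cite{BD} recently extended this to $d=4$, any $r\geq2$ and $n\gg0$. Both proofs pass through infinitely many variables and give no value of $n$. In the opposite direction, Bik, Draisma, Lampert and Ziegler \cite{BDLZ} bound how much the strength can go up in a limit. Here we answer Question~\ref{quest} completely.

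\begin{theorem}\label{thm:main}
Let $n,r\geq1$ and $d\geq2$. The set of forms of degree $d$ in $n$ variables with strength $\leq r$ is Zariski-closed if and only if one of the following holds:
\begin{itemize}
\item[(a)] $d\leq3$ or $r=1$;
\item[(b)] $(d,r)=(5,2)$;
\item[(c)] $r\geq n$ or $r(n-r)\geq\binom{n-r+d-1}{d}$.
\end{itemize}
\end{theorem}

Case (a) is classical: strength equals slice rank for $d\leq3$, and the reducible forms are a closed set. If $d\geq3$ and (c) holds, then every form vanishes on a linear subspace of codimension $\leq r$ by \cite[Th\'eor\`eme 2.1]{DM}, and so has strength $\leq r$. Hence, outside (a) and (b), closedness fails as soon as a form of strength $>r$ exists at all. For quartics and $r=2,3,4,5$, the least such $n$ is $4,6,7,9$, respectively.

The authors of \cite{BBOV} prove that the quartic \eqref{eq:bbov} below is a limit of forms of strength $\leq3$, and ask for the least number of variables in which it can have strength $4$. We settle this too when $\operatorname{char}\Bbbk\neq2$.

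\begin{theorem}\label{thm:six}
Suppose that $\operatorname{char}\Bbbk\neq2$. There exist linear forms $x_i$ and quadrics $q_i$ in $n$ variables such that
\begin{equation}\label{eq:bbov}
x_1^2q_1+x_2^2q_2+x_3^2q_3+x_4^2q_4
\end{equation}
has strength $4$ if and only if $n\geq6$.
\end{theorem}

Our examples for Theorem~\ref{thm:main} are hypersurfaces containing a limit of complete intersections. Section~\ref{sec:joins} collects dimension estimates. Sections~\ref{sec:two}, \ref{sec:three} and~\ref{sec:general} treat $r=2$, $r=3$ and $r\geq4$, and Section~\ref{sec:six} proves Theorem~\ref{thm:six}.

We borrow from several sources. The numerical function $c$ of Section~\ref{sec:joins}, and the plan of studying it by lowering one degree at a time, come from \cite{BBOV2}; Lemmas~\ref{lm:codim}, \ref{lm:lower} and~\ref{lm:delta} are sharpened forms of estimates in that paper. The degeneration in Proposition~\ref{prop:quartic} is the one used in \cite{BD}; see also the study of limits of elliptic quartics in \cite{AV}. A multilinear version of the quartic case of \eqref{eq:H} appears in \cite{BD} as an example for partition rank. For these two families, our contribution is the lower bound in few variables. Comparing tangent spaces through Gorenstein ideals is a standard technique of Noether--Lefschetz theory; see \cite{V}.

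\section{Joins of varieties of reducible forms}\label{sec:joins}

Fix integers $d\geq4$ and $k\geq2$; in the applications, $k=n-r$. Put $P_e=\binom{k+e-1}{e}$. We write $V(I)$ for the projective scheme defined by a homogeneous ideal $I$.

\begin{definition}
A \textbf{type} of length $j\geq0$ is an unordered tuple $a=(a_1,\ldots,a_j)$ with $1\leq a_i\leq d/2$. A decomposition $F=\sum_{i=1}^jf_ih_i$ has type $a$ if $f_i\in\calS_{a_i}$ and $h_i\in\calS_{d-a_i}$; zero factors are allowed. The \textbf{ideal of the decomposition} is $J=(f_1,h_1,\ldots,f_j,h_j)$. We denote by $X_a$ the set of forms of degree $d$ in $k+j$ variables having a decomposition of type $a$.
\end{definition}

Since $F\in J^2$, the ideal $J$ contains the partial derivatives of $F$, and $V(F)$ is singular along $V(J)$. With $\ell=\#\{i\mid a_i=d/2\}$, define
\[
\chi_a(e)=\coeff_e\frac{\prod_i(1-t^{a_i})}{(1-t)^{k+j}},\qquad
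c(a)=\coeff_d\frac{\prod_i(1-t^{a_i})(1-t^{d-a_i})}{(1-t)^{k+j}}=\chi_a(d)-\sum_i\chi_a(a_i)+\binom{\ell}{2}.
\]
For the type $(2^j)=(2,\ldots,2)$ we write $\chi_j$ and $c_j$. If all $a_i\geq2$, then $\chi_a(1)=k+j$, and therefore
\begin{equation}\label{eq:ones}
c(1^{r-j},a)=c(a)-(r-j)(k+j).
\end{equation}

\begin{lemma}\label{lm:codim}
We have $\codim\overline{X_a}\geq c(a)$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the map $(f,h)\mapsto\sum f_ih_i$, and take $(f,h)$ general. Then $f$ is a regular sequence. The $h_i$ of degree $d/2$ are linearly independent modulo $(f)$, since $\chi_a(d/2)\geq\chi_a(1)\geq\ell$.

Let $gg'$ and $\tilde g\tilde g'$ be two of the summands, with the factors in either order. The substitutions $(g,g')\mapsto(\lambda g,\lambda^{-1}g')$ and $(g,\tilde g')\mapsto(g+u\tilde g,\tilde g'-ug')$, with $\lambda$ a scalar and $u$ a form, preserve $\Phi$. Their tangent vectors span the space of Koszul syzygies of degree $d$ among the $2j$ factors. So $\dim\overline{X_a}$ is at most the codimension of this space in $\bigoplus_i\calS_{d-a_i}\oplus\bigoplus_i\calS_{a_i}$. The space contains all syzygies of $f$ of degree $d$. Its projection to $\bigoplus_i\calS_{a_i}$ contains $\bigoplus_i(f)_{a_i}$ and $\binom\ell2$ further independent vectors. Hence
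$\dim\overline{X_a}\leq\dim(f)_d+\sum_i\chi_a(a_i)-\binom\ell2=\dim\calS_d-c(a)$.
\end{proof}

The next lemma replaces generic smoothness, which is not available in positive characteristic.

\begin{lemma}\label{lm:tangent}
Let $\Psi\colon\Theta\to\calS_d$ be a morphism from an affine space, and let $T_\theta$ be the image of its differential at $\theta$. Suppose that $\Psi(\theta)\in X_a$ for general $\theta$. Then, for general $\theta$, the form $\Psi(\theta)$ has a decomposition of type $a$ whose ideal $J$ satisfies $\codim(T_\theta+J_d)\geq c(a)$.
\end{lemma}
\begin{proof}
Let $M$ be the dimension of the source of $\Phi$. The nonempty fibres of $\Phi$ have dimension $\geq M-\dim\overline{X_a}$. So the scheme $\{(\theta,w)\mid\Psi(\theta)=\Phi(w)\}$ has a component of dimension $\geq\dim\Theta+M-\dim\overline{X_a}$ dominating $\Theta$. The tangent space of this scheme at $(\theta,w)$ has dimension $\dim\Theta+M-\dim(T_\theta+J_d)$. Thus $\dim(T_\theta+J_d)\leq\dim\overline{X_a}$ along that component, and Lemma~\ref{lm:codim} applies.
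\end{proof}

\begin{lemma}\label{lm:contain}
Let $\theta$ and $J$ be as in Lemma~\ref{lm:tangent}. Suppose that $k=j$, so that there are $n=2j$ variables, and put $\sigma=j(d-2)$. Assume one of the following:
\begin{itemize}
\item[(a)] $V(J)$ is empty;
\item[(b)] $\sigma\geq d+2$, and $\Gamma=V(J)$ is finite, imposes independent conditions on quadrics and has a saturated ideal $I_\Gamma$ generated in degrees $\leq2$.
\end{itemize}
Then $J$ contains every form $g$ of degree $e\leq d$ such that $g\calS_{d-e}\subseteq T_\theta$.
\end{lemma}
\begin{proof}
We show that the Koszul complex on the $2j$ factors has no higher homology in degree $d$, and that $\calS/J$ has no socle in degrees $<d$. The first fact gives $\codim J_d=c(a)$ and hence $T_\theta\subseteq J_d$. The second then gives $g\in J$.

In case (a), $\calS/J$ is a complete intersection with socle degree $\sigma\geq d$. In case (b) with $\Gamma\neq\emptyset$, the ideal $J$ has height $n-1$. So the only higher homology is $H_1=Z_1/B_1\cong\Ext^{n-1}(\calS/I_\Gamma,\calS)(-jd)$, where $Z_1$ and $B_1$ are the cycles and boundaries. By local duality, $(H_1)_d$ is dual to $H^1(\mathcal I_\Gamma(\sigma-d))=0$. Next, $\Tor_n(\calS/J,\Bbbk)\cong\Tor_{n-2}(Z_1,\Bbbk)$. The space $\Tor_{n-2}(B_1,\Bbbk)$ lies in degree $jd$. The module $H_1$ is resolved by the twisted dual of the resolution of $\calS/I_\Gamma$, so $\Tor_{n-2}(H_1,\Bbbk)$ lies in degrees $\geq jd-2$. Hence the socle of $\calS/J$ lies in degrees $\geq jd-2-n=\sigma-2\geq d$.
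\end{proof}

We end the section with two numerical lemmas.

\begin{lemma}\label{lm:lower}
Let $a\neq(2^j)$ be a type of length $j$ with all $a_i\geq2$. Then $c(a)>c_j$. If $j\geq3$, then $c(a)\geq c_j+2$.
\end{lemma}
\begin{proof}
Let $a_j=\alpha\geq3$ be the largest entry, and let $a'$ be obtained by lowering it by one. It suffices to prove that $c(a)-c(a')\geq1$, and $\geq2$ when $j\geq3$. Put $\chi=\chi_{(a_1,\ldots,a_{j-1})}$ and $\nu=k+j-2$. Let $u$ and $w$ be the numbers of $i<j$ with $a_i=\alpha$ and $a_i=\alpha-1$, respectively. Lowering $\alpha$ by one subtracts $t^{\alpha-1}-t^{d-\alpha}$ from $(1-t^\alpha)(1-t^{d-\alpha})/(1-t)$. So
\[
c(a)-c(a')=\chi(d-\alpha+1)-\chi(\alpha)-u(\nu+1)-w+\begin{cases}u&\text{if }d=2\alpha,\\0&\text{if }d>2\alpha.\end{cases}
\]
Now $M_e=\chi(e)-\chi(e-1)$ counts the monomials of degree $e$ in the $\nu$ variables $z_1,\ldots,z_{k-1},y_1,\ldots,y_{j-1}$ in which each $y_i$ has exponent $<a_i$. The monomials $y_iz_1^{\alpha+1}$ show that $M_{\alpha+2}\geq u$. So in both cases $c(a)-c(a')\geq M_{\alpha+1}-u\nu-w$. After multiplication by a suitable power of $z_1$, the following are counted by $M_{\alpha+1}$: the monomial $1$; all $y_i$; for $a_i=\alpha$, the monomials $y_i^2$ and $y_i^2v$, with $v\neq y_i,z_1$ a variable; and $y_1y_2$ if $j\geq3$. These are at least $u\nu+w+1$ monomials, and at least $u\nu+w+2$ if $j\geq3$.
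\end{proof}

\begin{lemma}\label{lm:delta}
Suppose that $r\geq4$ and $kr<P_d$. Put $\delta_j=c_{j+1}-c_j-(r-j-1)$. Then $-2\leq\delta_0\leq\delta_1\leq\cdots$. If $(d,k)\neq(4,3)$, then $\delta_0\geq-1$ and $\delta_1>0$.
\end{lemma}
\begin{proof}
Note that $k=2$ forces $d\geq8$. Let $\epsilon=1$ if $d=4$ and $\epsilon=0$ otherwise. From $\chi_{j+1}(e)=\chi_j(e)+\chi_j(e-1)$ we get
\begin{align*}
\delta_j&=\chi_j(d-1)-\chi_j(2)-(j+1)(k+j)+\epsilon j-(r-j-1),\\
\delta_{j+1}-\delta_j&=\chi_j(d-2)-2k-3j-1+\epsilon.
\end{align*}
For $d\geq5$, the difference is positive because $\chi_j(d-2)\geq P_{d-2}+jP_{d-3}$, $P_{d-2}>2k+1$ and $P_{d-3}\geq3$. For $d=4$, it equals $(k+j)(k+j-3)/2-2j\geq0$, and it is $\geq2$ when $j=0$ and $k\geq4$. Since $r<P_d/k$, we have
\[
\delta_0=P_{d-1}-P_2-k-r+1>(k-1)\left(\frac{(d-1)P_{d-1}}{dk}-\frac{k+4}2\right)-1.
\]
The first fraction increases with $d$. It equals $(d-1)/2$ for $k=2$, $(k+1)(k+2)(k+3)/30$ for $d=5$ and $(k+1)(k+2)/8$ for $d=4$. So $\delta_0\geq0$ unless $d=4$ and $k\in\{3,4\}$. For $(d,k)=(4,4)$, we have $r\leq8$ and $\delta_0\geq-1$. For $(d,k)=(4,3)$, we have $r=4$ and $\delta_0=-2$.
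\end{proof}

\section{The examples for strength two}\label{sec:two}

We begin with the exceptional case.

\begin{proposition}\label{prop:quintic}
The set of quintics with strength $\leq2$ is closed.
\end{proposition}
\begin{proof}
We may assume that $n\geq4$. A quintic has a decomposition of type $(1,1)$ or $(1,2)$ exactly when its restriction to some hyperplane is reducible or zero. This is a closed condition. Let $F$ be a limit of forms $f_1h_1+f_2h_2$ with $f_1,f_2$ coprime quadrics. As Hilbert schemes and Grassmannians are projective, $F$ vanishes on a scheme $Y$ that has the Hilbert polynomial of a complete intersection of two quadrics and lies on a pencil $\Pi$ of quadrics. If $\Pi$ has no common factor, then $Y=V(\Pi)$ and $F\in(\Pi)$. Otherwise, a codimension-$2$ component of $Y_{\rm red}$ lies in a hyperplane. Its ideal is then generated by a linear form and a form of degree $\leq4$. In both cases $F$ has strength $\leq2$.
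\end{proof}

For the rest of the section, $\calS=\Bbbk[x,y,u,v]$ and $k=2$. Put $l=uv$ and $\fa=(x,y,l)$. This is the ideal of two points.

\begin{proposition}\label{prop:quartic}
A general quartic $F\in\fa^2$ is a limit of forms of strength $\leq2$ and has strength $>2$.
\end{proposition}
\begin{proof}
For $w\in\calS_1$ and $A\in\calS_2$, put $G_1=x^2+txw+t^2A$, $G_2=xy+tl$ and $G_3=-xl+t(yA-wl)$. Then
\[
yG_1-(x+tw)G_2=tG_3,\qquad lG_2+yG_3=t(l^2-ywl+y^2A).
\]
So every quartic in $(x^2,xy,xl,l^2-ywl+y^2A)$ is a limit, as $t\to0$, of quartics in $(G_1,G_2)$. This ideal contains $F$ for suitable $w$ and $A$.

The space $(\fa^2)_4$ has dimension $27$. Being singular at a given point off the line $V(x,y)$ imposes four conditions on it, and on this line $F$ is a nonzero multiple of $l^2$. So $F$ has exactly two singular points, and the closure $B$ of $\GL_4\cdot(\fa^2)_4$ has dimension $33$.

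For a type $a$ of length $2$, let $X_a'$ be the closure of the set of quartics having a decomposition of type $a$ with $V(J)\neq\emptyset$. It is irreducible. If $V(f_1,f_2)$ is a smooth curve and $h_1,h_2$ are general, or general among the forms vanishing at a given point of the curve, then the same count shows that $f_1h_1+f_2h_2$ is smooth off the curve. On the curve, it is singular exactly along $V(J)$. So a general member of $X_a$ is smooth, and a general member of $X'_a$ has exactly one singular point. As $c(a)=1$ for all three types, we get $\dim X_a'\leq33$ and $B\not\subseteq X_a'$. Hence every decomposition of $F$ of length $2$ has $V(J)=\emptyset$.

Suppose that $F$ has strength $\leq2$. By Lemma~\ref{lm:contain}, it has a decomposition with $x^2,xy,y^2\in J$. In type $(2,2)$, the quadrics $x^2,xy$ would be part of a minimal generating set of the complete intersection $J$, which is absurd. In type $(1,1)$, we would get $(f_1,f_2)=(x,y)$, but $F\notin(x,y)$. In type $(1,2)$, the space $J_2/(f_1)_2$ is spanned by $f_2,h_2$. So $f_1\in(x,y)$, and $f_2,h_2$ are linearly dependent modulo $(x,y)$. Both are therefore multiples of $l$ modulo $(x,y)$. At $p\in V(\fa)$ we get $0=dF=h_1(p)\,df_1$. So $p\in V(J)$, a contradiction.
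\end{proof}

Now let $d\geq6$. For $W\in(x,y)_4$, $E\in\fa_{d-2}$ and $\alpha,\beta\in\calS_{d-5}$, put
\[
Q=xu-yv,\qquad C_1=l^2v+xW,\qquad C_2=l^2u+yW,\qquad F=QE+\alpha C_1+\beta C_2.
\]

\begin{proposition}\label{prop:surface}
The form $F$ is a limit of forms of strength $\leq2$. For general $(W,E,\alpha,\beta)$, it has strength $>2$.
\end{proposition}
\begin{proof}
Write $W=yA-xB$ with cubics $A,B$. Put $G_1=Qx+tlv+t^2A$, $G_2=Qy+tlu+t^2B$ and $G_3=-Ql+tW$. Then
\[
yG_1-xG_2=tG_3,\qquad lG_1+xG_3=t(C_1+tlA),\qquad lG_2+yG_3=t(C_2+tlB).
\]
So every form in $I=(Qx,Qy,Ql,C_1,C_2)$ is a limit of forms in $(G_1,G_2)$. This proves the first claim.

Identify $V(Q)$ with $\PP^1\times\PP^1$ by $(x,y,v,u)=(s_0z_0,s_1z_0,s_0z_1,s_1z_1)$. On this quadric,
\[
C_1=s_0\gamma,\quad C_2=s_1\gamma,\quad F=(\alpha s_0+\beta s_1)\gamma,\qquad\text{where }\gamma=s_0^2s_1^2z_1^5+z_0^2W'
\]
and $W'$ is general of bidegree $(4,3)$. The form $\gamma$ is irreducible, as Eisenstein's criterion shows for $W'=z_0^3W_0(s_0,s_1)$ with $W_0$ general. The curve $C'=V(\gamma)$ is smooth where $z_0\neq0$, and its points with $z_0=0$ are those of $V(\fa)$. So $V(F,Q)=C\cup C'$, where $C$ and $C'$ are irreducible curves of bidegrees $(d-4,d-5)$ and $(4,5)$. Their degrees are $2d-9$ and $9$.

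The form $F$ is general in $I_d$. The ideal $I$ is generated in degrees $<d$ and defines $C'$ away from $V(\fa)$. So being singular imposes four conditions at a point off $C'$, and two at a point of $C'\setminus V(\fa)$. Hence $F$ is smooth away from $V(\fa)$. At the point of $V(\fa)$ where $u=1$, the quadratic part of $F$ is $xm+\lambda v^2+\lambda'y^2$, with $\lambda\neq0$ and $m$ a general linear form in $x,y,v$. This quadric is irreducible, and the same holds at the other point by symmetry. Since $F\in J^2$, it follows that $V(J)$ consists of at most two reduced points, for any decomposition of $F$.

Suppose that $F$ has a decomposition of type $(a,b)$ with $a\leq b$. Here $f_1,f_2$ are coprime, as $F$ is irreducible. Put $R=\alpha x+\beta y$. Varying $E$ and $W$ and using Lemma~\ref{lm:contain}, we may assume that $Qx,Qy,Rx,Ry\in J$.

\textit{Case a: $b\geq4$.} Then $f_1$ divides $Qx$ and $Qy$, so it is a scalar multiple of $Q$. Hence $F\equiv f_2h_2$ modulo $Q$. This contradicts the bidegrees of $C$ and $C'$.

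\textit{Case b: $b\leq3$ and $d-b\geq4$.} Then $Qx,Qy\in(f_1,f_2)$. As $V(x,y)\subseteq V(Q)$, the curve $Y=V(f_1,f_2)$ of degree $ab$ is supported on $C\cup C'$. If $d=6$, then $3$ divides $ab$ although $b\leq2$. If $d\geq7$, then $C$ and $C'$ have odd degrees $\geq5$. This forces $a=b=3$ and $Y$ to be reduced and irreducible. But then the quadric $Q$ lies in an ideal generated by two cubics.

\textit{Case c: $d=6$ and $b=3$.} All members of the pencil $\langle Q,R\rangle\subseteq(x,y)$ contain the twisted cubic $C$, so they are irreducible. The space $M=\langle Q,R\rangle\cdot\langle x,y\rangle\subseteq J_3$ has dimension $4$. If $a=3$, then $J=(M)\subseteq(x,y)$, but $F\notin(x,y)$. So $a\leq2$ and $J_3=(f_1)_3+\langle f_2,h_2\rangle$.

Suppose that $f_1\in(x,y)$. Modulo $(x,y)$, the product $f_2h_2\equiv l^2(\alpha v+\beta u)$ is not a square, so $f_2,h_2$ are linearly independent. Hence $M\subseteq(f_1)$, although $Qx$ and $Ry$ are coprime. So $f_1\notin(x,y)$, and an irreducible factor $f_0$ of $f_1$ divides no nonzero element of $\langle Q,R\rangle$ or $\langle x,y\rangle$. The kernel of $\langle Q,R\rangle\otimes\langle x,y\rangle\to\calS/(f_0)$ then contains no tensor of rank one, so it has dimension $\leq1$. But the image lies in the span of $f_2,h_2$. This is a contradiction.
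\end{proof}

\section{The example for strength three}\label{sec:three}

In this section, $\calS$ is the coordinate ring of a vector space $\Lambda$ of dimension $m=k+3$. We assume that $3k<P_d$. This means that either $m\geq6$, or $m=5$ and $d\geq6$.

Let $\Theta$ be the affine space of the following data $\theta=(x,y,g)$. The vectors $x=(x_1,\ldots,x_4)$ and $y=(y_1,\ldots,y_4)$ consist of forms of degrees $1,1,1,d-3$. Put $p_{ij}=x_iy_j-x_jy_i$. The matrix $g$ is an alternating $4\times4$ matrix of forms with $\deg g_{ij}=d-\deg p_{ij}$. Our example is
\begin{equation}\label{eq:H}
H_\theta=x^{T}gy=\sum_{i<j}g_{ij}p_{ij}.
\end{equation}
Let $g^*$ be the alternating matrix whose entries in positions $12,13,14,23,24,34$ are $g_{34},-g_{24},g_{23},g_{14},-g_{13},g_{12}$. Then
\[
\Pf(p+tg^*)=tH_\theta+t^2\Pf(g).
\]
A $4\times4$ Pfaffian is a sum of three products. So the closure $\calH$ of the set of all $H_\theta$ lies in $\overline{X_{(2,2,2)}}$. The differential of $\theta\mapsto H_\theta$ has image $(J_\theta)_d$, where $J_\theta$ is generated by the $p_{ij}$ and the entries of $gx$ and $gy$. These generators have degrees $\leq d-1$. Put $G=J_\theta+(\Pf g)$. Since $g^*g=-\Pf(g)\cdot\mathrm{Id}$, all $x_i\Pf(g)$ and $y_i\Pf(g)$ lie in $J_\theta$.

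\begin{lemma}\label{lm:gor}
Let $\theta$ be general. Then $J_\theta$ has height $\geq\min(m,6)$, and $H_\theta$ is smooth if $m\leq6$. If $m\geq6$, then $\calS/G$ is Gorenstein with Hilbert series $(1-t^2)^3(1-t^{d-2})^3/(1-t)^m$.
\end{lemma}
\begin{proof}
For $\lambda\in\Bbbk$, let $G_\lambda$ be the ideal of $4\times4$ Pfaffians of
\[
\begin{pmatrix}g^*&x&y\\-x^T&0&\lambda\\-y^T&-\lambda&0\end{pmatrix}.
\]
Then $G_0=G$. For $\lambda\neq0$, the ideal $G_\lambda$ is generated by the six forms $\lambda g^*_{ij}-p_{ij}$.

First regard the $14$ entries of $x,y,g$ as independent variables. Then $G$ defines a hyperplane section of the cone over the Grassmannian of planes in $\Bbbk^6$, so it has height $6$. The critical locus of \eqref{eq:H} lies in the union of this section and $\{x=y=0\}$. So it has codimension $\geq6$. Now, at a fixed point of $\PP\Lambda$, the values and first derivatives of our $14$ forms can be prescribed freely. So lying in $V(J_\theta)$ imposes at least $6$ conditions on $\theta$, and being singular on $V(H_\theta)$ imposes at least $\min(m,6)$. This gives the first two claims.

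The $4\times4$ Pfaffians of the generic alternating $6\times6$ matrix generate a Gorenstein ideal of height $6$ \cite{Ho}. Its graded free resolution remains a resolution under any specialization of height $\geq6$; see \cite[Theorem 3.5]{BV}. For $m\geq6$, this applies to $G_0$ and hence to $G_\lambda$ for general $\lambda$. The latter is a complete intersection with the stated Hilbert series.
\end{proof}

We also need two smaller ideals $K_0\subseteq K\subseteq J_\theta$. Put $K_0=(p_{12},p_{13},p_{23})$. For $d=4$, let $K$ be generated by all $p_{ij}$. For $d\geq5$, let $K$ be generated by $K_0$ and the cubics $(gx)_4$ and $(gy)_4$; these five forms are the $4\times4$ Pfaffians of an alternating $5\times5$ matrix. In both cases, $K$ is generated in degrees $\leq d-2$. Whenever $K$ has height $\geq3$, the Eagon--Northcott complex and the Buchsbaum--Eisenbud complex \cite{BE} show that $\calS/K$ is Cohen--Macaulay of codimension $3$, and that the numerator of its Hilbert series is
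\begin{equation}\label{eq:K}
1-6t^2+8t^3-3t^4\quad(d=4),\qquad\qquad(1-t^2)^3\quad(d\geq5).
\end{equation}

Let $\theta$ be general and suppose that there are five variables. For $d=4$, the ideal $K$ is that of a rational normal quartic. For $d\geq5$, note that $V(K_0)$ is a smooth cubic scroll: it is the blow-up of $\PP^2$ at a point, embedded by $2h-E$, where $h$ is the class of a line and $E$ is the exceptional curve. On it, $x_i=s_0w_i$ and $y_i=s_1w_i$ for $i\leq3$, where $s_0,s_1$ and $w_1,w_2,w_3$ are bases of $H^0(h-E)$ and $H^0(h)$. So $Z=V(K)$ is the divisor of $\zeta=\sum_ig_{i4}w_i$, a general member of the very ample system $|5h-2E|$. It is a smooth, irreducible, projectively normal, trigonal canonical curve of genus $5$.

It follows that $K$ is prime of height $3$ for general $\theta$ and all $m\geq5$: the graded ring $\calS/K$ becomes a domain modulo a regular sequence of $m-5$ linear forms.

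\begin{lemma}\label{lm:curve}
Let $m=5$ and $d\geq6$, and let $\theta$ be general.
\begin{itemize}
\item[(a)] For every nonzero linear form $f$, we have $(J_\theta+(f))_d=\calS_d$.
\item[(b)] For every quadric $f\notin K_0$, we have $\codim(J_\theta+(f))_d\leq6$.
\item[(c)] We have $\codim(J_\theta)_d\leq8d-39$.
\end{itemize}
\end{lemma}
\begin{proof}
We work on $Z$. Let $\omega$ be the canonical class and let $A=(h-E)|_Z$, of degree $3$. The sections $s_0,s_1$ generate $A$, and $w_1,w_2,w_3$ generate $\omega-A$. We have $p_{i4}=w_i\tau$ with $\tau=s_0y_4-s_1x_4$. Since $H^1((d-3)\omega-A)=0$, the base-point-free pencil trick shows that $\tau$ can be any section of $(d-3)\omega+A$. Let $D$ be its divisor, of degree $8d-21\geq27$. Since $H^1(\omega+A)=0$, the same trick gives $\sum_iw_iH^0(2\omega)=H^0(3\omega-A)$. So, whenever $\tau\neq0$, the image of $(J_\theta)_d$ in $H^0(d\omega)$ contains the subspace $H^0(d\omega-D)$ of codimension $8d-21$.

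(a), (b). An effective divisor of degree $v\leq12$ imposes $v$ conditions on $|D|$. So the general divisor $D$ contains no member of a given family of such divisors of dimension $<v$. In particular, each subdivisor of $D$ of degree $\leq5$ has $h^0=1$, and no subdivisor of degree $12$ is contained in a member of the $11$-dimensional system $|2\omega|$.

Let $e=\deg f$, let $\Gamma$ be the divisor of $f$ on $Z$, and put $\Gamma_0=\min(\Gamma,D)$ and $v=\deg\Gamma_0$. The exact sequence
\[
0\to\calO(d\omega-\Gamma-D+\Gamma_0)\to\calO(d\omega-\Gamma)\oplus\calO(d\omega-D)\to\calO(d\omega-\Gamma_0)\to0
\]
shows that the image of $(J_\theta+(f))_d$ contains a subspace of $H^0(d\omega-\Gamma_0)$ of codimension at most $h^1((3-e)\omega-A+\Gamma_0)$. As $V(J_\theta)=\emptyset$, some form in $(J_\theta)_{d-1}$ vanishes nowhere on $\Gamma_0$. By Riemann--Roch, its multiples by linear forms have codimension $h^0(\Gamma_0)-1$ in $H^0(\calO_{\Gamma_0}(d\omega))$. Therefore
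\[
\codim(J_\theta+(f))_d\leq h^1((3-e)\omega-A+\Gamma_0)+h^0(\Gamma_0)-1.
\]
If $e=1$, the $h^1$ vanishes. Moreover $v\leq4$, as a special divisor of degree $5$ has $h^0\geq2$. So the bound is $0$. If $e=2$, the $h^1$ equals $h^0(A-\Gamma_0)$, and $v\leq11$. The bound is at most $2$ for $v\leq3$, and equals $h^0(\Gamma_0)-1\leq6$ for $v\geq4$.

(c). By semicontinuity, it suffices to keep $Z$ and choose $x_4,y_4,g_{12},g_{13},g_{23}$ so that $(J_\theta)_d$ has an image of dimension $\geq18$ in $H^0(\calO_D(d\omega))$. Vary the first three entries of $x$ and $y$ in directions $\dot x,\dot y\in\calS_1^{\oplus3}$. On $Z$, the derivative of $(p_{23},p_{31},p_{12})$ is the cross product $\dot p=(s_1\dot x-s_0\dot y)\times w$. The vectors $s_1\dot x-s_0\dot y$ fill a space of dimension $3(10-h^0(\omega-A))=21$. Those killed by $\times w$ lie in $H^0(2A)w$, and $h^0(2A)\leq3$ by Clifford's theorem. So $(\dot x,\dot y)\mapsto\dot p$ is injective on some space $N$ of dimension $18$. Hence there are distinct points $z_1,\ldots,z_{18}\in Z$ and vectors $\gamma_\nu\in\Bbbk^3$ for which the functionals $\gamma_\nu\cdot\dot p(z_\nu)$ on $N$ are linearly independent.

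As $h^0((d-3)\omega+A)=8d-25>18$, we can choose $\tau\neq0$ vanishing at all $z_\nu$. As $d-2\geq4$, forms of degree $d-2$ take arbitrary values at these points. Choose $(g_{23},g_{31},g_{12})(z_\nu)=\lambda\gamma_\nu$. The derivative of $H_\theta(z_\nu)$ is $\lambda\gamma_\nu\cdot\dot p(z_\nu)$ plus a term independent of $\lambda$. So these $18$ derivatives are linearly independent for general $\lambda$.
\end{proof}

\begin{theorem}\label{thm:three}
We have $\codim\calH\leq c_3+1$, and $H_\theta$ has strength $4$ for general $\theta$.
\end{theorem}
\begin{proof}
We have $\codim\calH\leq\codim(J_\theta)_d$. For $m\geq6$, this is at most $\codim G_d+1=c_3+1$. For $m=5$, we have $c_3=8d-40$ and Lemma~\ref{lm:curve}(c) applies. Clearly $x^T(gy)$ has strength $\leq4$. Suppose that the general $H_\theta$ has a decomposition of some type $a$ of length $3$. Restricting to a subspace, we may assume that $m\leq6$. Let $J$ be given by Lemma~\ref{lm:tangent}. Since $H_\theta$ is smooth, $V(J)$ is empty and no summand is zero.

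\textit{Case $m=6$.} Lemma~\ref{lm:contain} gives $J_\theta\subseteq J$. The forms $x_i,y_i$ with $i\leq3$ span $\calS_1$, so $G$ and $J_\theta$ agree in degrees $>d$. Both $\calS/G$ and $\calS/J$ are Artinian Gorenstein with socle degree $3d-6>d$. Hence $G_{3d-6}=J_{3d-6}$, and so $G=J$. Thus $G$ is a complete intersection containing no linear form. The independent quadrics $p_{12},p_{13},p_{23}\in G$ must then be a regular sequence. But $K_0$ has height $2$.

\textit{Case $m=5$.} If all $a_i\geq2$ and $a\neq(2,2,2)$, then $\codim\overline{X_a}\geq c_3+2>\codim\calH$ by Lemmas~\ref{lm:codim} and~\ref{lm:lower}, which is impossible. Suppose that $a$ has an entry $1$. The values of $c$ at $(1,1,1)$, $(1,1,2)$ and $(1,2,2)$ are $d-5$, $2(d-5)$ and $4(d-5)$. So $c(a)>0$ by \eqref{eq:ones} and Lemma~\ref{lm:lower}, contradicting Lemma~\ref{lm:curve}(a). Finally, let $a=(2,2,2)$. On the scroll we have $H_\theta=\zeta\tau\neq0$, so one of the quadrics $f_i$ is not in $K_0$. As $c_3\geq8$, this contradicts Lemma~\ref{lm:curve}(b).
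\end{proof}

\section{The example in general}\label{sec:general}

Now let $r\geq4$, $n=k+r$ and $kr<P_d$. Fix a subspace $\Lambda\subseteq\Bbbk^n$ of dimension $m=k+3$, and keep the notation $\Theta,H_\theta,J_\theta,K,K_0$ for it. Consider the affine space
\[
\widetilde\Theta=\{(\theta,F)\in\Theta\times\calS_d\mid F|_\Lambda=H_\theta\}.
\]
Since $\Lambda$ has codimension $r-3$, each such $F$ is a limit of forms of strength $\leq r$. We show that the general one has strength $>r$. Decompositions with few nonlinear $f_i$ will be traced back to $\Lambda$, and the others will be excluded by dimension.

\begin{lemma}\label{lm:eta}
Let $\theta$ be general. Then, for every subspace $U\subseteq\Lambda$ of dimension $i\leq k+2$, the space $(J_\theta|_U)_d$ has codimension $\leq\eta_i$ among the forms of degree $d$ on $U$. Here $\eta_i=0$ if $k=2$. If $k\geq3$, then
\begin{gather*}
\eta_i=\binom{i+d-1}{d}-i\max(0,i-k+3)\quad\text{for }i<k,\\
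\eta_k=c_0-P_2-2k,\qquad\eta_{k+1}=c_1-2(k+1),\qquad\eta_{k+2}=c_2-(k+2)-4,
\end{gather*}
except that $\eta_4=5$ instead of $8$ for $(d,k)=(4,3)$.
\end{lemma}
\begin{proof}
For $k=2$, this follows from Lemma~\ref{lm:curve}(a). Let $k\geq3$. By Lemma~\ref{lm:gor}, the ideal $J_\theta|_U$ has height $\geq i-k+3$. So it contains a regular sequence of that many forms of degree $d-1$. This gives the bound for $i<k$.

The ideals $K_0$ and $K$ are primes of heights $2$ and $3$ containing no linear form. If $i=k$, it follows that $K|_U\neq0$. So $J_\theta|_U$ contains a regular sequence of degrees $d-2,d-1,d-1$. If $i=k+1$, then $K_0|_U\neq0$ and $K|_U$ has height $\geq2$. So $J_\theta|_U$ contains a regular sequence of degrees $2,d-2,d-1,d-1$. These sequences give $\eta_k$ and $\eta_{k+1}$.

Let $i=k+2\geq5$. Then $K|_U$ defines a Cohen--Macaulay ring with numerator \eqref{eq:K}, and $J_\theta|_U$ contains two forms of degree $d-1$ that are a regular sequence on it. For $d=4$, the resulting bound is
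\[
\binom{i+3}4-6\binom{i+1}2+8i-3-2i=c_2-i-(i-3)^2.
\]
For $d\geq5$, it is
\[
\chi_2(d)-\chi_2(d-2)-2i\leq c_2-i-\bigl(\chi_2(3)-2\chi_2(2)+i\bigr)=c_2-i-4-\frac{i(i+2)(i-5)}6.
\]
Both are at most $\eta_{k+2}$.

It remains to treat $(d,k,i)=(4,3,4)$. Choose a hyperplane of $\Lambda$ containing $U$. On it, $K$ defines a Cohen--Macaulay ring $R$ of dimension $2$ with $\dim R_2=9$. As $R$ is free over a polynomial ring in two linear forms, the equation of $U$ generates a subspace of $R_2$ of dimension $\geq2$. So $K|_U$ contains three independent quadrics $q_1,q_2,q_3$, and we may take $q_1,q_2$ coprime. If they are a regular sequence, adding a cubic gives the bound $4$.

Otherwise, take cubics $e_1,e_2\in J_\theta|_U$ such that $B=\Bbbk[U]/(q_1,q_2,e_1,e_2)$ is Artinian. Then $\dim B_4=8$, and $B'=B/(0:q_3)$ is Gorenstein with socle degree $4$. If $\dim B'_1=\dim B'_3\geq3$, then $\dim B'_2\geq3$ by Macaulay's growth bound. So $\dim(B/(q_3))_4\leq5$. If not, there are independent linear forms $m_1,m_2$ that kill $q_3$ in $B$. The cubics $e_1,e_2$ are linearly independent modulo the height-$2$ ideal $(q_1,q_2,q_3)$, so $m_1q_3,m_2q_3\in(q_1,q_2)$. Hence the height-$2$ ideal $(q_1,q_2):q_3$ equals $(m_1,m_2)$. By linkage, $(q_1,q_2,q_3)$ is the ideal of maximal minors of a $2\times3$ matrix of linear forms. The bound is then $\coeff_4\bigl((1+2t)(1+t+t^2)^2\bigr)=5$.
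\end{proof}

\begin{proposition}\label{prop:position}
Let $(\theta,F)\in\widetilde\Theta$ be general. Let $a$ be a type of length $j\leq3$ with all $a_i\geq2$, and let $L\subseteq\Bbbk^n$ be a subspace of dimension $k+j$ with $F|_L\in\overline{X_a}$. Then $L\subseteq\Lambda$.
\end{proposition}
\begin{proof}
We work in the open subset of $\widetilde\Theta$ where Lemma~\ref{lm:eta} holds. Fix $L$ with $i=\dim(L\cap\Lambda)<k+j$. The image of the differential of $(\theta,F)\mapsto F|_L$ consists of the forms whose restriction to $L\cap\Lambda$ lies in $J_\theta|_{L\cap\Lambda}$. So it has codimension $\leq\eta_i$ everywhere. By Lemmas~\ref{lm:codim} and~\ref{lm:lower}, the preimage of $\overline{X_a}$ therefore has codimension $\geq c_j-\eta_i$. The subspaces $L$ with given $i$ depend on $i(k+3-i)+(k+j-i)(r-j)$ parameters. So it suffices to prove that
\[
D_j(i):=c_j-\eta_i-i(k+3-i)-(k+j-i)(r-j)>0.
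\]
For $i<k+j$, we have $D_{j+1}(i)-D_j(i)=\delta_j+k+j-i$. By Lemma~\ref{lm:delta}, this is nonnegative unless $(d,k)=(4,3)$. In that case $r=4$, so $\Lambda$ is a hyperplane and only $i=k+j-1$ occurs. Thus it is enough to consider $D_0(i)$ for $i<k$, and
\[
D_{j+1}(k+j)=\delta_j+c_j-(3-j)(k+j)-\eta_{k+j}\qquad\text{for }j=0,1,2.
\]
Note that $D_0(0)=P_d-kr>0$.

Let $k=2$, so that $d\geq2r\geq8$. Then $D_0(1)=d-3-r>0$. Lemma~\ref{lm:delta} gives $c_2\geq c_1\geq c_0\geq9$, and so $D_{j+1}(k+j)\geq-1+9-6>0$.

Let $k\geq3$. Then $D_1(k)=\delta_0+P_2-k$ and $D_3(k+2)=\delta_2+4$. Moreover, $D_2(k+1)$ equals $\delta_1+3$ if $(d,k)=(4,3)$, and $\delta_1$ otherwise. All three are positive by Lemma~\ref{lm:delta}. Finally, let $1\leq i<k$ and put $\rho_i=\binom{i+d-1}d/i$. Since $r<\rho_k$ and $k+3-i-\max(0,i-k+3)\leq2(k-i)$, we have
\[
D_0(i)>i\bigl(\rho_k-\rho_i-2(k-i)\bigr).
\]
Now $\rho_2-\rho_1=(d-1)/2\geq3/2$, and $\rho_{s+1}-\rho_s\geq(d^2-1)/6\geq5/2$ for $s\geq2$. As $k\geq3$, the right-hand side is nonnegative.
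\end{proof}

\begin{theorem}\label{thm:general}
For general $(\theta,F)\in\widetilde\Theta$, the form $F$ has strength $>r$.
\end{theorem}
\begin{proof}
Put $e_j=c_j-(r-j)(k+j)$. Consider the irreducible variety of pairs $(L,F')$, where $L$ is a subspace of dimension $m$ and $F'|_L\in\calH$. Let $\mathcal F$ be its image in $\calS_d$. This is the closure of the $\GL_n$-translates of our forms $F$. Since $\calH\subseteq\overline{X_{(2,2,2)}}$, Proposition~\ref{prop:position} shows that the fibre over $F$ is the single point $(\Lambda,F)$. Hence
\[
\codim\mathcal F=\codim\calH-m(r-3)\leq e_3+1.
\]

Suppose that the general $F$ has a decomposition of type $(1^{r-j},a)$, where $a$ has length $j$ and all $a_i\geq2$. By Lemma~\ref{lm:delta}, we have $e_{s+1}-e_s=\delta_s+k+s\geq2$ for $s\geq3$. So, if $j\geq3$ and $a\neq(2,2,2)$, then \eqref{eq:ones} and Lemma~\ref{lm:lower} give $c(1^{r-j},a)\geq e_3+2$. This contradicts Lemma~\ref{lm:codim}, as $\mathcal F\subseteq\overline{X_{(1^{r-j},a)}}$. Hence $j\leq3$.

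The $r-j$ linear factors vanish on a subspace $L$ of dimension $k+j$, and $F|_L\in X_a$. By Proposition~\ref{prop:position}, $L$ is a subspace of $\Lambda$ of codimension $3-j$. So $H_\theta=F|_\Lambda$ has strength $\leq(3-j)+j=3$. This contradicts Theorem~\ref{thm:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cases (a) and (c) were discussed in the introduction, and (b) is Proposition~\ref{prop:quintic}. Suppose that none of them holds. Then $k=n-r$ satisfies $k\geq2$ and $kr<P_d$. For $r=2$, use Propositions~\ref{prop:quartic} and~\ref{prop:surface}, noting that adjoining variables does not change the strength of a form. For $r=3$, use Theorem~\ref{thm:three}. For $r\geq4$, use Theorem~\ref{thm:general}.
\end{proof}

\section{The original example in six variables}\label{sec:six}

We now prove Theorem~\ref{thm:six}. Quartics in at most five variables have slice rank $\leq3$. So let $\operatorname{char}\Bbbk\neq2$ and $\calS=\Bbbk[x_1,\ldots,x_4,s,t]$. It suffices to show that $H=\sum_ix_i^2q_i$ has strength $4$ for general quadrics $q_i$.

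Let $\fp=(x_1,\ldots,x_4)$ and let $\ell$ be the line $V(\fp)$. Being singular at a point off $\ell$ imposes six conditions on the $q_i$, so the singular locus of $H$ is $\ell$. The binary quadrics $\varphi_i=q_i|_\ell$ span $\Bbbk[s,t]_2$, and their product has eight distinct roots. Put $H_2=\sum_ix_i^2\varphi_i$.

\begin{lemma}\label{lm:line}
The form $H$ has no decomposition of length $3$ with all factors in $\fp$.
\end{lemma}
\begin{proof}
We fix the $\varphi_i$ and count parameters. Consider such a decomposition of type $(1^{3-j},2^j)$. Its linear factors vanish on $L=M\times\Bbbk^2$ for some subspace $M\subseteq\Bbbk^4$ of dimension $j+1$. For a nondegenerate symmetric bilinear form $B$ on $\Bbbk^{2j}$, we can write
\[
H|_L=B(sa+tb+c,\,sa+tb+c),\qquad H_2|_L=B(sa+tb,\,sa+tb),
\]
where $a,b\colon M\to\Bbbk^{2j}$ are linear and $c\colon M\to\Bbbk^{2j}$ is quadratic. We claim the following bounds.
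\[
\begin{array}{l|cccc}
j&0&1&2&3\\\hline
\text{parameters for $M$, at most}&0&4&3&0\\
\text{parameters for $(a,b)$ modulo $\mathrm O(B)$, given $M$, at most}&0&0&3&5\\
\text{parameters for $c$}&0&6&24&60\\
\text{dimension of the space of all $(H-H_2)|_L$, at least}&3&13&33&66
\end{array}
\]
In each column the last entry exceeds the sum of the others, so the claim proves the lemma. The third row is $2j\binom{j+2}2$. For the fourth, choose $j+1$ of the $x_i$ as coordinates on $M$, and count the quartic monomials on $L$ that have degree $\geq3$ in them and are divisible by one of their squares.

The coefficients of $H_2$ with respect to $s,t$ span a three-dimensional subspace of $\langle x_1^2,\ldots,x_4^2\rangle$, so they have finitely many common zeros in $\PP^3$. This settles $j=0$. For $j=1$, it gives $H_2|_L\neq0$, and the bound follows from unique factorization.

Let $j\geq2$. The quadric $H_2|_M$ is nondegenerate for general $(s,t)$. Indeed, on a hyperplane $\sum\xi_ix_i=0$ its discriminant is proportional to $\sum_i\xi_i^2\prod_{i'\neq i}\varphi_{i'}\neq0$. After changing $s,t$, we may assume that $B(a,a)$ is nondegenerate. By Witt's theorem, $a$ is then unique up to $\mathrm O(B)$. Write $b=b_1+b_2$ with values in $\im a$ and $(\im a)^\perp$. As the quadric $B(a,b_1)$ is prescribed, $b_1$ lies in an affine space of dimension $\binom{j+1}2$. It determines $B(b_2,b_2)=B(b,b)-B(b_1,b_1)$. For $j=2$, this determines $b_2$ up to sign.

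For $j=3$, the quadric $B(b_2,b_2)$ has rank $\leq2$. It is nonzero, since otherwise the discriminant $\varphi_1\varphi_2\varphi_3\varphi_4$ of $H_2$ would be proportional to $\det(sa+tb_1)^2$. So it determines $b_2$ up to the orthogonal group of $(\im a)^\perp$. When $a^{-1}b_1$ is diagonal, $B(b,b)-B(b_1,b_1)$ has rank $4$, because no $\varphi_i$ is a square. So $b_1$ lies in a proper closed subset of its six-dimensional space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
By Lemma~\ref{lm:line}, every decomposition of $H$ of length $\leq3$ has a finite scheme $\Gamma=V(J)$, supported on $\ell$. In particular, $H$ has strength $\geq3$. Suppose that it has a decomposition of type $(1^{3-j},2^j)$, chosen as in Lemma~\ref{lm:tangent}. Its linear factors are then independent. Some factor of degree $\leq2$ is not in $\fp$, as otherwise the vanishing of $dH$ on $\ell$ would put the cubic factors in $\fp$ as well. So $\Gamma\cap\ell$ has length $\leq2$.

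Near a point of $\ell$ where no $\varphi_i$ vanishes, the partial derivatives of $H$ generate $\fp$. At a root of $\varphi_1$, say, we rescale $x_2,x_3,x_4$ by units and get $H=x_1^2z+x_2^2+x_3^2+x_4^2$ in formal coordinates. There $J$ contains $(x_1^2,x_1z,x_2,x_3,x_4)$. So at each point the length of $\Gamma$ exceeds that of $\Gamma\cap\ell$ by at most one. We conclude that $\Gamma$ has length $\leq4$ and meets every line in length $\leq2$. Such a scheme is either linearly independent or a complete intersection of two conics in a plane. Hence Lemma~\ref{lm:contain} applies, and all $x_i^2$ lie in $J$.

Let $L$ be the $(j+3)$-dimensional space on which the linear factors vanish. On $L$, let $W$ be the span of the $2j$ quadratic factors and let $W_0$ be the span of the $x_i^2$. Then $W_0\subseteq W$ and $H|_L\in W^2$. Note that $\dim W_0$ is at least the dimension of the span of the $x_i|_L$.

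\textit{Case a: $\ell\not\subseteq\PP L$.} Then $j\leq2$ and $2j\geq\dim W_0\geq j+2$. So $j=2$ and $W=W_0$. Hence $H|_L$ has multiplicity $4$ at the point $p=\ell\cap\PP L$. But its quadratic part there is $\sum_i\varphi_i(p)x_i^2\neq0$.

\textit{Case b: $\ell\subseteq\PP L$.} Then $\dim W_0\geq j+1$ and $W\not\subseteq\fp$, so $j\geq2$. The restriction map $\langle x_1^2,\ldots,x_4^2\rangle\to W_0$ has a kernel of dimension $\leq3-j$. So the tensor $H_2|_L\in\Bbbk[s,t]_2\otimes W_0$ has rank $\geq j$. Let $g_1,\ldots,g_e$ be a basis of a complement of $W_0$ in $W$, with $g_1\notin\fp$. Then $e\leq j-1$ and
\[
H|_L=\beta(g_1,\ldots,g_e)+\textstyle\sum_ig_iw_i+w,
\]
where $\beta$ is a quadratic form, $w_i\in W_0$ and $w\in W_0^2$. If the $g_i|_\ell$ are linearly independent, restricting to $\ell$ gives $\beta=0$. Then $H_2|_L=\sum_i(g_i|_\ell)w_i$ has rank $\leq j-1$, a contradiction.

Otherwise $j=3$ and $e=2$, and we may assume that $g_2\in\fp$. Then $\beta=g_2(\lambda g_1+\mu g_2)$. This form lies in the $\fp$-primary ideal $(W_0)$ and $g_2$ does not, so $\lambda=0$. Hence $H_2=(g_1|_\ell)w_1+\mu(\sum_im_ix_i)^2$ for linear forms $m_i$ in $s,t$. As $H_2$ has no mixed terms in the $x_i$, either $\mu=0$ or at most one $m_i$ is nonzero. So $H_2$ has rank $\leq2$, again a contradiction.
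\end{proof}

\begin{remark}
It is also asked in \cite{BBOV} whether \eqref{eq:bbov} has strength $4$ when the $q_i$ are squares of four further variables. It does not: a sum of two squares factors over $\Bbbk$, so that form has strength $\leq2$.
\end{remark}

\begin{remark}
Our examples are general members of explicit families, and the proofs do not single out particular coefficients. We leave open whether Theorem~\ref{thm:six} holds in characteristic $2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AH} T. Ananyan and M. Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020), 291--309.
\bibitem{AV} D. Avritzer and I. Vainsencher, \emph{Compactifying the space of elliptic quartic curves}, in: Complex Projective Geometry, London Math. Soc. Lecture Note Ser. 179, 1992.
\bibitem{BD} B. Baily and A. Danelon, \emph{Closedness of bounded strength and partition rank loci}, arXiv:2610.28792.
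\bibitem{BBOV} E. Ballico, A. Bik, A. Oneto and E. Ventura, \emph{The set of forms with bounded strength is not closed}, C. R. Math. 360 (2022), 371--380.
\bibitem{BBOV2} E. Ballico, A. Bik, A. Oneto and E. Ventura, \emph{Strength and slice rank of forms are generically equal}, arXiv:2102.11549.
\bibitem{BDE} A. Bik, J. Draisma and R. H. Eggermont, \emph{Polynomials and tensors of bounded strength}, arXiv:1805.01816.
\bibitem{BDLZ} A. Bik, J. Draisma, A. Lampert and T. Ziegler, \emph{Strength and partition rank under limits and field extensions}, arXiv:2502.10007.
\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal Rings}, Lecture Notes in Math. 1327, Springer, 1988.
\bibitem{BE} D. A. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.
\bibitem{DM} O. Debarre and L. Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. 312 (1998), 549--574.
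\bibitem{Ho} M. Hochster, \emph{Grassmannians and their Schubert subvarieties are arithmetically Cohen--Macaulay}, J. Algebra 25 (1973), 40--57.
\bibitem{S85} W. M. Schmidt, \emph{The density of integer points on homogeneous varieties}, Acta Math. 154 (1985), 243--296.
\bibitem{V} C. Voisin, \emph{Une pr\'ecision concernant le th\'eor\`eme de Noether}, Math. Ann. 280 (1988), 605--611.
\end{thebibliography}

\end{document}
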